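\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\scrF}{\mathscr{F}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\image}{image}

\title[Normalization of sub-Riemannian connections]{Normalization of sub-Riemannian connections: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grong and Slov\'ak proposed to single out a Cartan connection on a sub-Riemannian manifold with constant symbol by two conditions. The first extends a partial connection from the horizontal bundle, and the second constrains the curvature in homogeneity one. We show that their theorem is false as stated: on an explicit Engel manifold, the two conditions have no common solution. We prove that the theorem holds for every symbol once the second equation is read modulo an explicit subspace. The resulting connection is the one of Grong and Slov\'ak whenever theirs exists. The proof is self-contained, and consists of a recursion for Lie brackets, a trace computation and one orthogonal projection.
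\end{abstract}

\maketitle

\section{Introduction}
To compare sub-Riemannian manifolds by means of curvature, one first needs a preferred connection. For manifolds with constant symbol, Morimoto \cite{Mor93,Mor08} obtained one by asking the curvature of a Cartan connection to be coclosed; see also \cite{AMS19,Cap17,Gro20}. His condition involves all homogeneities of the curvature. Drawing on horizontal holonomy \cite{FGR97,CGJK19} and on Rumin's complex \cite{Rum99,GrTr23}, Grong and Slov\'ak \cite{GrSl25} proposed to normalize only a partial connection along the horizontal bundle, and to generate the rest from it. Our aim is a simple proof of their main theorem. It turns out that the statement has to be corrected first.

Let $(M,E,g)$ have constant symbol $\frakg_-$. Write $G_0$ for the isometry group of~$\frakg_-$, put $\frakg=\frakg_-\oplus\frakg_0$, and let $\scrF\to M$ be the $G_0$-bundle of nonholonomic frames. The spaces $\frakC^k=\frakg\otimes\wedge^k\frakg_-^*$ carry two Lie algebra differentials, $\partial$ for the adjoint action and $\partial_b$ for the trivial action. A subscript $1$ marks the part of homogeneity one, and $\partial_b^{-1}$ is the pseudo-inverse of $\partial_b$. Definitions are recalled in Sections~\ref{sec:Algebra} and~\ref{sec:Connections}. The assertion of \cite[Theorem~1.1]{GrSl25} is that exactly one adapted Cartan connection on $\scrF$ has a curvature $\kappa$ with
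\begin{equation}\label{GS}
\partial_b^{-1}\kappa=0,\qquad \partial^*\kappa_1=\partial^*\partial_b^{-1}\partial_b\kappa_1.
\end{equation}
The existence part of this assertion is false, so we cannot prove it as printed. We prove the following version, which has the same hypotheses.

\begin{theorem}\label{th:main}
Every sub-Riemannian manifold with constant symbol has exactly one adapted Cartan connection $\psi:T\scrF\to\frakg$ whose curvature satisfies
\begin{equation}\label{E}\tag{E}
\partial_b^{-1}\kappa=0
\end{equation}
and, at each point of $\scrF$,
\begin{equation}\label{N}\tag{N}
\partial^*\kappa_1\equiv\partial^*\partial_b^{-1}\partial_b\kappa_1 \mod \partial^*\partial_b\frakC^1_1.
\end{equation}
\end{theorem}

The extension condition \eqref{E} is unchanged, and the normalization \eqref{N} still involves only $\kappa_1$. It says that, among the connections satisfying \eqref{E}, the projection of $\kappa_1$ to $\ker\partial_b$ is as short as possible at every point. The next result shows that Theorem~\ref{th:main} contains the original statement on every manifold where that statement is true.

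\begin{theorem}\label{th:compare}
\begin{enumerate}[\rm (a)]
\item At most one adapted Cartan connection satisfies \eqref{GS}. If there is one, it is the connection of Theorem~\ref{th:main}.
\item There is one whenever the symbol satisfies the linear condition \eqref{Star} below. This includes all Riemannian manifolds and all contact manifolds with constant symbol.
\item There are sub-Riemannian manifolds with constant symbol, of growth vectors $(2,3,4)$ and $(2,3,5)$, on which there is none.
\end{enumerate}
\end{theorem}

The plan of extending first and projecting orthogonally afterwards comes from \cite{GrSl25}, and \eqref{N} is the condition their argument leads to when one incorrect identity is removed; see Remark~\ref{re:gap}. Our proof differs from theirs in the following ways.
\begin{enumerate}[$\bullet$]
\item We use neither the projection $P^\infty$ and the decompositions of filtered complexes from \cite{GrTr23}, nor the Bianchi identity. They are replaced by one observation on lowest weights, of the kind underlying \cite{Rum99}.
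\item We compare curvatures in homogeneity one only. There is no transformation law for the full curvature as in \cite{GrSl25}, and no normalization of one homogeneity after another as in \cite{Mor93,Cap17}.
\item The vanishing of the first Tanaka prolongation is due to Morimoto \cite[Proposition~1]{Mor08} and is quoted in \cite{GrSl25}. Its proof, as presented in \cite[Section~2]{AMS19}, rests on Tanaka's finiteness theorem and on a structure theorem of Yatsui. We prove it directly by taking two traces. This is an elementary form of the familiar argument with the Killing form and the grading element.
\end{enumerate}
Lemmas~\ref{lemma:Variation} and~\ref{lemma:Extension} are not new, but we include their short proofs. The first is standard in Cartan geometry. The second, together with its recursion, is \cite[Lemma~4.1]{GrSl25}, which builds on the selectors of \cite{CGJK19}.

Section~\ref{sec:Algebra} contains the linear algebra. In Section~\ref{sec:Connections} we describe Cartan connections by vector fields, and in Section~\ref{sec:Extension} we extend partial connections. The proof of Theorem~\ref{th:main} is completed in Section~\ref{sec:Canonical}. The rest of the paper concerns Theorem~\ref{th:compare}, with the counterexamples in Section~\ref{sec:Small} and contact manifolds in Section~\ref{sec:Contact}. The Engel example in Section~\ref{sec:Engel} needs only the definitions and formula \eqref{RecH}.

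\subsection{Notation and conventions}
Let $\ell$ be a linear map between Euclidean spaces. Its adjoint is $\ell^*$. Its pseudo-inverse $\ell^{-1}$ is zero on $(\image\ell)^\perp$ and inverts $\ell:(\ker\ell)^\perp\to\image\ell$. Thus $\id-\ell^{-1}\ell$ is the orthogonal projection to $\ker\ell$. If $\ell$ respects orthogonal gradings or orthogonal group actions, then so do $\ell^*$ and $\ell^{-1}$. Stars on basis vectors denote the dual basis, and $C^\infty(\scrF,V)^{G_0}$ is the space of smooth equivariant functions with values in a $G_0$-module $V$.

\section{Linear algebra on Carnot algebras}\label{sec:Algebra}
\subsection{Carnot algebras}
A \emph{Carnot algebra} is a graded Lie algebra $\frakg_-=\frakg_{-r}\oplus\cdots\oplus\frakg_{-1}$ generated by $\frakg_{-1}$, with an inner product on $\frakg_{-1}$. Its \emph{isometries} are the graded automorphisms that are orthogonal on $\frakg_{-1}$. They form a compact group $G_0$, whose Lie algebra $\frakg_0$ consists of derivations of $\frakg_-$. We make $\frakg=\frakg_-\oplus\frakg_0$ a Lie algebra by $[s,A]=sA$ for $s\in\frakg_0$ and $A\in\frakg_-$.

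Extend the inner product to a $G_0$-invariant one on $\frakg$ for which the summands $\frakg_j$ are orthogonal. The inner product of \cite[Section~2.1]{GrSl25} is of this kind, and our proof works for any such choice. Each $s\in\frakg_0$ is then skew-symmetric on $\frakg_-$.

Let $\chi:\frakg_-\to\wedge^2\frakg_-$ be the pseudo-inverse of the bracket. It is equivariant and preserves degrees. For $B\in\frakg_{-j}$ with $j\geq2$, we always write
\begin{equation}\label{chi}
\chi(B)=\sum_i A_i\wedge A_i',\qquad\text{so that}\qquad B=\sum_i[A_i,A_i'],
\end{equation}
where $A_i$ and $A_i'$ are homogeneous with degrees adding up to $-j$. In particular, they lie in $\frakg_{-j+1}\oplus\cdots\oplus\frakg_{-1}$.

\subsection{Linear forms and their differentials}
An element of $\frakg_i\otimes(\wedge^k\frakg_-^*)_m\subseteq\frakC^k$ has \emph{weight} $m$ and \emph{homogeneity} $i+m$. Here $\frakg_{-j}^*$ has weight $j$, and weights add under wedge products. Both gradings are orthogonal. The differentials $\partial$ and $\partial_b$ square to zero, commute with $G_0$ and preserve homogeneity. Moreover, $\partial_b$ preserves weight, while $\partial-\partial_b=[\id,\,\cdot\,]$ strictly raises it. For $\alpha\in\frakC^1$,
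\[
\partial\alpha(A,B)=[\alpha A,B]+[A,\alpha B]-\alpha[A,B],\qquad \partial_b\alpha(A,B)=-\alpha[A,B].
\]
Hence $\partial_b\frakC^1$ consists of the two-forms that vanish on the kernel of the bracket. Taking orthogonal complements, we get
\begin{equation}\label{ExtChi}
\partial_b^{-1}\beta=0\quad\Longleftrightarrow\quad\beta\circ\chi=0,\qquad\beta\in\frakC^2.
\end{equation}

Write $Q=\id-\partial_b^{-1}\partial_b$ for the orthogonal projection to $\ker\partial_b$, and put
\[
\frakP=\{\alpha\in\frakC^1_1\,:\,\partial_b^{-1}\partial\alpha=0\}.
\]
This $G_0$-module is the orthogonal complement of $\partial^*\partial_b\frakC^1_1$ in $\frakC_1^1$. By \eqref{chi} and \eqref{ExtChi}, a form $\alpha\in\frakC^1_1$ belongs to $\frakP$ if and only if
\begin{equation}\label{RecAlpha}
\alpha B=\sum_i\big([\alpha A_i,A_i']+[A_i,\alpha A_i']\big),\qquad B\in\frakg_{-j},\ j\geq2.
\end{equation}
This is a recursion in $j$ with arbitrary initial values on $\frakg_{-1}$. Therefore
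\begin{equation}\label{Restrict}
\frakP\to\frakg_0\otimes\frakg_{-1}^*,\quad\alpha\mapsto\alpha|_{\frakg_{-1}},\qquad\text{is an isomorphism.}
\end{equation}

\subsection{Injectivity in homogeneity one}
\begin{lemma}\label{lemma:Injective}
The map $Q\partial$ is injective on $\frakC^1_1$.
\end{lemma}
\begin{proof}
Let $\alpha\in\frakC^1_1$ satisfy $Q\partial\alpha=0$. Suppose that $\partial\alpha\neq0$, and let $\beta$ be its nonzero component of lowest weight. From $\partial\partial\alpha=0$ we get $\partial_b\beta=0$. Then $|\beta|^2=\langle\partial\alpha,\beta\rangle=\langle Q\partial\alpha,\beta\rangle=0$, a contradiction. So $\partial\alpha=0$.

Write $\alpha=\sigma+\tau$, where $\sigma$ vanishes on $\frakg_{\leq-2}$ and $\tau$ vanishes on $\frakg_{-1}$. Then $\sigma$ takes values in $\frakg_0$, and $\tau$ is an endomorphism of $\frakg_-$. For $A\in\frakg_{-1}$, define an endomorphism of $\frakg_-$ by
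\[
S_AB=\sigma(A)B-\sigma(B)A.
\]
The equation $\partial\alpha(A,\cdot)=0$ reads $S_A=\tau\ad_A-\ad_A\tau$. Hence, for every endomorphism $D$ of $\frakg_-$,
\begin{equation}\label{Trace}
\tr(DS_A)=\tr\big(\tau\,[\ad_A,D]\big).
\end{equation}
First let $D$ be multiplication by $j-1$ on each $\frakg_{-j}$. The left side of \eqref{Trace} is zero, because $S_A=\sigma(A)$ is skew-symmetric on $\frakg_{-j}$ for $j\geq2$. Since $[\ad_A,D]=-\ad_A$, we find that $\tr(\tau\ad_A)=0$ for all $A\in\frakg_{-1}$. Next let $D=\sigma(A)$. This is a derivation, so $[\ad_A,D]=-\ad_{DA}$ with $DA\in\frakg_{-1}$. By the first step, $\tr(\sigma(A)S_A)=0$.

Now let $A$ and $B$ run through a homogeneous orthonormal basis of $\frakg_-$. As $\sigma(A)$ is skew-symmetric, and is zero unless $A\in\frakg_{-1}$, summing the last identity gives
\[
0=\sum_{A,B}\big\langle\sigma(A)B-\sigma(B)A,\,\sigma(A)B\big\rangle=\frac12\sum_{A,B}\big|\sigma(A)B-\sigma(B)A\big|^2.
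\]
Thus $\langle\sigma(A)B,C\rangle$ is symmetric in $A,B$ and skew-symmetric in $B,C$. Such a trilinear form vanishes, as in the uniqueness proof for the Levi-Civita connection. So $\sigma=0$. Since $\alpha\in\frakP$, \eqref{Restrict} gives $\alpha=0$.
\end{proof}

\section{Connections on manifolds with constant symbol}\label{sec:Connections}
\subsection{Nonholonomic frames}
Let $g$ be a metric on a subbundle $E\subseteq TM$. Assume that the brackets of at most $j$ sections of $E$ span a subbundle $E^{-j}$, and that $E^{-j}=TM$ for $j\geq r$. Put $E^0=0$ and $\gr_{-j}=E^{-j}/E^{-j+1}$. The bracket of vector fields and the metric make each fiber of $\gr_-=\bigoplus_j\gr_{-j}$ a Carnot algebra. The manifold has \emph{constant symbol} $\frakg_-$ if all these fibers are isometric to $\frakg_-$. The isometries $u:\frakg_-\to\gr_{x,-}$ then form the principal $G_0$-bundle $\pi:\scrF\to M$. Put $\hat E^{-j}=\pi_*^{-1}E^{-j}$.

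We say that a vector field $X$ on $\scrF$ \emph{represents} $A\in\frakg_{-j}$, $j\geq1$, if for every $u\in\scrF$ the vector $\pi_*X(u)$ lies in $E^{-j}$ and has the class $u(A)$ in $\gr_{-j}$. Then
\begin{equation}\label{Represent}
\text{if $X$ and $Y$ represent $A$ and $B$, then $[X,Y]$ represents $[A,B]$.}
\end{equation}
Indeed, the bundles $\hat E^{-j}$ are locally spanned by projectable vector fields. So by the Leibniz rule, sections $X$ of $\hat E^{-i}$ and $Y$ of $\hat E^{-j}$ have their bracket in $\hat E^{-i-j}$ for all $i,j\geq0$. For $i,j\geq1$, the class of $[X,Y](u)$ modulo $\hat E^{-i-j+1}$ depends only on $X(u)$ and $Y(u)$. We may therefore compute it with projectable fields, and \eqref{Represent} follows because $u$ is a Lie algebra homomorphism.

\subsection{Cartan connections as vector fields}
We describe a Cartan connection $\psi:T\scrF\to\frakg$ by the vector fields $H_A=\psi^{-1}(A)$. In these terms, it is a linear map $H:\frakg\to\Gamma(T\scrF)$ that is an isomorphism at each point, sends each $s\in\frakg_0$ to its fundamental field, and is equivariant. The last property means that $(r_a)_*H_A=H_{\Ad(a^{-1})A}$ for the right action of $a\in G_0$.

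The connection is \emph{adapted} if $H_A$ represents $A$ for every homogeneous $A\in\frakg_-$. This property implies, by induction on $j$, that $H$ maps $\frakg_{\geq-j}$ isomorphically onto each fiber of $\hat E^{-j}$. In particular, it makes invertibility automatic.

For a function $f:\scrF\to\frakg$, let $H_f$ be the vector field $u\mapsto H_{f(u)}(u)$. Evaluating $d\psi+\frac12[\psi,\psi]$ on $H_A$ and $H_B$ shows that the curvature $\kappa\in C^\infty(\scrF,\frakC^2)^{G_0}$ is given by
\begin{equation}\label{Structure}
[H_A,H_B]=H_{[A,B]-\kappa(A,B)},\qquad A,B\in\frakg,
\end{equation}
where $\kappa$ is zero if an argument lies in $\frakg_0$. By \eqref{Represent}, the curvature of an adapted connection has only components of positive homogeneity.

If $\psi$ and $\tilde\psi$ are both adapted, then $H_A$ and $\tilde H_A$ represent the same element. So
\begin{equation}\label{Difference}
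H_A=\tilde H_{A-\alpha A},\qquad A\in\frakg_-,
\end{equation}
for a unique $\alpha\in C^\infty(\scrF,\frakC^1)^{G_0}$, which also has only positive homogeneities.

\begin{lemma}\label{lemma:Variation}
With this notation, $\kappa_1=\tilde\kappa_1+\partial\alpha_1$.
\end{lemma}
\begin{proof}
Take $A\in\frakg_{-i}$ and $B\in\frakg_{-j}$ with $i,j\geq1$, and compute modulo $\hat E^{-i-j+2}$. The fields $\tilde H_{\alpha A}$ and $\tilde H_{\alpha B}$ are sections of $\hat E^{-i+1}$ and $\hat E^{-j+1}$, so their bracket can be dropped. The terms in which $\alpha$ is differentiated lie in these two subbundles, and can be dropped as well. Hence \eqref{Difference} and \eqref{Structure} for $\tilde\psi$ give
\[
[H_A,H_B]\equiv\tilde H_{[A,B]-\tilde\kappa_1(A,B)-[\alpha_1A,B]-[A,\alpha_1B]}.
\]
Using \eqref{Structure} for $\psi$ instead, we get
\[
[H_A,H_B]\equiv\tilde H_{[A,B]-\kappa_1(A,B)-\alpha_1[A,B]}.
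\]
The components in $\frakg_{-i-j+1}$ must agree, which is the claim.
\end{proof}

\section{Extension of partial connections}\label{sec:Extension}
An \emph{adapted partial connection} is an equivariant linear map $H:\frakg_{-1}\to\Gamma(T\scrF)$ such that $H_A$ represents $A$. One exists: let $H_A(u)$ be the horizontal lift of $u(A)$ for any principal connection on $\scrF$.

\begin{lemma}\label{lemma:Extension}
Each adapted partial connection extends to exactly one adapted Cartan connection satisfying \eqref{E}.
\end{lemma}
\begin{proof}
By \eqref{chi}, \eqref{ExtChi} and \eqref{Structure}, condition \eqref{E} is equivalent to
\begin{equation}\label{RecH}
H_B=\sum_i[H_{A_i},H_{A_i'}],\qquad B\in\frakg_{-j},\ j\geq2.
\end{equation}
This recursion proves uniqueness. For existence, use the fundamental fields on $\frakg_0$ and take \eqref{RecH} as a definition. Its right side is the value at $\chi(B)$ of the linear map $A\wedge A'\mapsto[H_A,H_{A'}]$, so it is well defined and linear in $B$. By induction it is equivariant, since $\chi$ is equivariant and $(r_a)_*$ preserves brackets. It represents $B$ by \eqref{chi} and \eqref{Represent}. Hence $H$ is an adapted Cartan connection.
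\end{proof}

\section{The normalization condition}\label{sec:Normalization}
\subsection{The canonical connection}\label{sec:Canonical}
\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lemma:Extension}, we can fix an adapted connection $\tilde\psi$ satisfying \eqref{E}. Let $\psi$ be any other one, and define $\alpha$ by \eqref{Difference}. Lemma~\ref{lemma:Variation} gives $\partial_b^{-1}\partial\alpha_1=0$, so $\alpha_1$ takes values in $\frakP$.

The adapted partial connections are exactly the maps $A\mapsto\tilde H_{A-\sigma(A)}$ with $\sigma\in C^\infty(\scrF,\frakg_0\otimes\frakg_{-1}^*)^{G_0}$, and the one underlying $\psi$ has $\sigma=\alpha_1|_{\frakg_{-1}}$. By Lemma~\ref{lemma:Extension} and \eqref{Restrict}, the map $\psi\mapsto\alpha_1$ is therefore a bijection from the adapted connections satisfying \eqref{E} onto $C^\infty(\scrF,\frakP)^{G_0}$.

Condition \eqref{N} says that $\partial^*Q\kappa_1$ is orthogonal to $\frakP$. Equivalently, $Q\kappa_1$ is orthogonal to the image of $L=Q\partial|_{\frakP}$. By Lemma~\ref{lemma:Variation},
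\[
Q\kappa_1=Q\tilde\kappa_1+L\alpha_1,
\]
and $L$ is injective by Lemma~\ref{lemma:Injective}. So \eqref{N} holds if and only if
\[
\alpha_1=-L^{-1}Q\tilde\kappa_1.
\]
This function is smooth and equivariant, because $L^{-1}Q$ is a fixed equivariant linear map. It corresponds to exactly one connection.
\end{proof}

\subsection{Comparison with the original condition}\label{sec:Compare}
Equations \eqref{GS} imply \eqref{E} and \eqref{N}, which proves Theorem~\ref{th:compare}\,(a).

For the converse direction, let $\psi$ be the connection of Theorem~\ref{th:main}, and put
\[
W=Q\partial\frakP+\partial_b\frakC^1_1\subseteq\frakC^2_1.
\]
Then $Q\kappa_1$ is orthogonal to the first summand by \eqref{N}. It is orthogonal to the second by \eqref{E}, since $Q$ is self-adjoint and fixes $\partial_b\frakC^1$. The second equation in \eqref{GS} asks $Q\kappa_1$ to be orthogonal to $Q\partial\frakC_1^1$. So $\psi$ solves \eqref{GS} whenever
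\begin{equation}\label{Star}
Q\partial\frakC^1_1\subseteq W.
\end{equation}
This is the first claim of Theorem~\ref{th:compare}\,(b).

The two summands of $W$ are orthogonal by the definition of $\frakP$. As $\ker\partial_b\cap\frakC_1^1=\frakg_0\otimes\frakg_{-1}^*$, Lemma~\ref{lemma:Injective} and \eqref{Restrict} give
\begin{equation}\label{DimW}
\dim W=\dim\frakC^1_1.
\end{equation}
Thus \eqref{Star} holds exactly when \eqref{GS} imposes no more independent linear equations on $\kappa_1$ than there are unknowns in $\alpha_1$.

\section{Examples in low dimensions}\label{sec:Small}
The two examples in this section prove Theorem~\ref{th:compare}\,(c). We use the inner product of \cite{GrSl25}, for which the bases listed below are orthonormal.

\subsection{An Engel manifold}\label{sec:Engel}
On $\mathbb{R}^4$, let $E$ have the orthonormal frame
\[
X_1=\frac{\partial}{\partial t},\qquad X_2=\frac{\partial}{\partial x}+t\frac{\partial}{\partial y}+e^t\frac{\partial}{\partial z}.
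\]
Put $X_3=\frac{\partial}{\partial y}+e^t\frac{\partial}{\partial z}$ and $X_4=e^t\frac{\partial}{\partial z}$. The only nonzero brackets are
\[
[X_1,X_2]=X_3,\qquad[X_1,X_3]=X_4,\qquad[X_1,X_4]=X_4.
\]
The symbol is constant. It has a basis $A_1,\dots,A_4$ of degrees $-1,-1,-2,-3$, with nonzero brackets $[A_1,A_2]=A_3$ and $[A_1,A_3]=A_4$. Every isometry preserves the line $\mathbb{R}A_2$, which is the centralizer of $\frakg_{-2}$ in $\frakg_{-1}$. Hence $G_0$ is finite and $\frakg_0=0$. The frame $X_1,\dots,X_4$ identifies $\mathbb{R}^4$ with one sheet of $\scrF$, on which we compute.

Any adapted connection has $H_{A_1}=X_1$ and $H_{A_2}=X_2$. Since $\chi(A_3)=A_1\wedge A_2$ and $\chi(A_4)=A_1\wedge A_3$, the first equation in \eqref{GS} forces $H_{A_3}=X_3$ and $H_{A_4}=X_4$, by \eqref{RecH}. Then
\[
\kappa=\kappa_1=-A_4\otimes A_1^*\wedge A_4^*.
\]
We have $\partial_bA_1^*=0$ and $\partial_bA_4^*=-A_1^*\wedge A_3^*$, so $\partial_b\kappa_1=0$. The second equation in \eqref{GS} therefore demands $\partial^*\kappa_1=0$. But for $\tau=A_3\otimes A_4^*\in\frakC^1_1$,
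\[
\partial\tau=A_4\otimes A_1^*\wedge A_4^*-A_3\otimes A_1^*\wedge A_3^*,\qquad\text{so}\qquad\langle\partial^*\kappa_1,\tau\rangle=-1.
\]
Hence \eqref{GS} has no solution. Condition \eqref{N} holds trivially here, since $\frakP=0$.

\begin{remark}\label{re:gap}
The proof in \cite[Section~5.1]{GrSl25} uses the equality $\Pi\partial P^\infty\frakC^1_1=\Pi\partial\frakC^1_1$. Here $\Pi$ is the orthogonal projection to $\ker\partial_b\cap\ker\partial_b^{-1}$, and $P^\infty$ is a projection taking $\frakC^1_1$ onto $\frakP$. For the Engel algebra the left side is zero, while the right side contains $\Pi\partial\tau=A_4\otimes A_1^*\wedge A_4^*$. The equality is derived from the identity $\Pi\circ P^\infty=\Pi$ of \cite[Section~2.3]{GrSl25}, which fails on $\partial\tau$. The result cited for it, \cite[Proposition~2.9]{GrTr23}, says only that $\Pi$ and $P^\infty$ restrict to mutually inverse maps between their images, and is not affected.
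\end{remark}

\subsection{Growth vector $(2,3,5)$}
The failure is not caused by $\frakg_0$ being zero. Let $\frakg_-$ have the basis $A_1$, $A_2$, $B=[A_1,A_2]$, $C_j=[A_j,B]$. For $x=x_1A_1+x_2A_2$, write $C_x=[x,B]$. Then $\frakg_0$ is spanned by the derivation $J$ with $JA_1=A_2$, $JA_2=-A_1$, $JB=0$ and $JC_x=C_{Jx}$.

By \eqref{ExtChi}, a form $\beta\in\frakC^2_1$ has $\partial_b^{-1}\beta=0$ exactly when it is of pure weight four. It is then described by a bilinear map $k:\frakg_{-1}\times\frakg_{-1}\to\frakg_{-1}$, through $\beta(x,C_y)=C_{k(x,y)}$. Since $\partial_b\beta(A_1,A_2,B)=C_{k(A_1,A_2)-k(A_2,A_1)}$, the projection $Q$ symmetrizes $k$. If $\alpha\in\frakP$ has $\alpha(x)=\langle w,x\rangle J$, then \eqref{RecAlpha} gives $\alpha B=-w$ and $\alpha C_y=-\langle Jy,w\rangle B$. So $\partial\alpha$ corresponds to
\[
k(x,y)=\langle w,x\rangle Jy-\langle Jy,w\rangle x=\langle x,y\rangle Jw.
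\]
In the presence of \eqref{E}, condition \eqref{N} therefore becomes
\[
\kappa_1(A_1,C_1)+\kappa_1(A_2,C_2)=0.
\]

On the simply connected group of $\frakg_-$, let $V_A$ be the left-invariant field of $A$. Choose a function $t$ with $V_{A_1}t=1$ and $V_{A_2}t=0$, and declare $X_j=e^tV_{A_j}$, $j=1,2$, to be an orthonormal frame of $E$. With $Y=[X_1,X_2]$ and $Z_j=[X_j,Y]$, we find
\[
Y=e^{2t}V_{B+A_2},\qquad Z_1=e^{3t}V_{C_1+3B+2A_2},\qquad Z_2=e^{3t}V_{C_2}.
\]
Modulo $E^{-2}$, this gives
\[
[X_1,Z_1]\equiv6e^tZ_1,\qquad[X_1,Z_2]\equiv[X_2,Z_1]\equiv3e^tZ_2,\qquad[X_2,Z_2]\equiv0.
\]
The frame $X_1,X_2$ defines a section of $\scrF$. Let $\tilde\psi$ extend the partial connection tangent to this section. Along the section, its fields are $X_1,X_2,Y,Z_1,Z_2$ by \eqref{RecH}, so $\tilde\kappa_1$ corresponds to $\tilde k(x,y)=-3e^t(x_1y+y_1x)$. For the connection of Theorem~\ref{th:main}, it follows that $\kappa_1$ corresponds to
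\[
k(x,y)=-3e^t\big(x_1y+y_1x-\langle x,y\rangle A_1\big).
\]
The form $\tau=B\otimes C_1^*$ has $\partial\tau(x,C_y)=y_1C_x$, and hence
\[
\langle\partial^*Q\kappa_1,\tau\rangle=\sum_{j=1}^2\langle k(A_j,A_1),A_j\rangle=-6e^t\neq0.
\]
By Theorem~\ref{th:compare}\,(a), equations \eqref{GS} have no solution on this manifold.

\section{Contact manifolds}\label{sec:Contact}
It remains to verify \eqref{Star} for the symbols named in Theorem~\ref{th:compare}\,(b).

\begin{lemma}\label{lemma:Quadratic}
If $H^2(\frakg_-,\mathbb{R})$ vanishes in all weights greater than two, then \eqref{Star} holds.
\end{lemma}
\begin{proof}
By \eqref{Restrict}, each element of $\frakC^1_1$ is the sum of an element of $\frakP$ and a form $\tau$ vanishing on $\frakg_{-1}$. We have $\partial\tau=\partial_b\tau+\beta$, where $\beta$ has only weights greater than two. The same is true of the $\partial_b$-closed form $Q\beta$, which is therefore $\partial_b$-exact. Thus $Q\partial\tau\in\partial_b\frakC^1_1\subseteq W$.
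\end{proof}

The lemma applies to abelian $\frakg_-$, which is the Riemannian case. Now let $\frakg_-$ be a Heisenberg algebra, with any inner product on $\frakg_{-1}$, and let $B$ span $\frakg_{-2}$. The real two-forms of weight greater than two are the forms $\gamma\wedge B^*$ with $\gamma\in\frakg_{-1}^*$, and $\partial_b(\gamma\wedge B^*)=-\gamma\wedge\partial_bB^*$. Since $\partial_bB^*$ is symplectic on $\frakg_{-1}$, this is nonzero when $\gamma\neq0$ and $\dim\frakg_{-1}\geq4$. So Lemma~\ref{lemma:Quadratic} applies in that case too. If $\dim\frakg_{-1}=2$, then $\dim\frakC^1_1=\dim\frakC^2_1=4$, and \eqref{DimW} gives $W=\frakC^2_1$. This completes the proof of Theorem~\ref{th:compare}.

\begin{remark}
The introduction of \cite{GrSl25} also describes the normalization as the vanishing of $\partial^*\kappa_1$ on $\ker\partial_b$. Read as $\langle\partial^*\kappa_1,\ker\partial_b\rangle=0$, this is a different condition, and it does not repair the theorem. For the three-dimensional Heisenberg algebra, $\frakg_0$ acts trivially on $\frakg_{-2}$, so
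\[
\partial(\frakg_0\otimes\frakg_{-1}^*)\subseteq\frakg_{-1}\otimes\wedge^2\frakg_{-1}^*\subseteq\partial_b\frakC^1.
\]
The condition then follows from \eqref{E}. Every adapted partial connection extends to a solution, and uniqueness fails.
\end{remark}

\end{document}
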